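\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\NE}{\overline{\mathrm{NE}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}

\begin{document}

\title{Kleiman's criterion on Moishezon spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
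We show that Kleiman's ampleness criterion fails for $\QQ$-factorial
Moishezon spaces, or proper algebraic spaces, in every dimension
$n\geq 4$. The examples have Picard number one and carry a line bundle
of positive degree on every curve, but they are not projective. In
dimension at least five, the criterion fails even for spaces with
rational, analytically $\QQ$-factorial singularities.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A line bundle $H$ on a compact complex space $X$ is called strictly nef
if it has positive degree on every curve. By an example of Mumford, this
is weaker than ampleness. The missing condition was found by Kleiman
\cite{kleiman}. If $X$ is a projective variety, or a complete
$\QQ$-factorial algebraic variety, then $H$ is ample if and only if
\begin{equation}
\label{K}
H\cdot\gamma>0\quad\text{for all }\gamma\in\NE(X)\setminus\{0\},
\end{equation}
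where $\NE(X)$ is the closed cone of curves. In the $\QQ$-factorial case
this is also a criterion for $X$ to be projective.

\medskip

This article deals with the question whether the criterion extends to
$\QQ$-factorial Moishezon spaces, that is, to $\QQ$-factorial proper
algebraic spaces over $\CC$. The question comes up in moduli theory,
where one often wants to prove the projectivity of a space which is not
yet known to be a scheme \cite{fs,smyth}. One has to assume that $H$ is
strictly nef: a smooth algebraic space may contain a numerically trivial
curve, which \eqref{K} does not detect
\cite[Exercise VI.2.19.3]{kollar-book}. For varieties which are not
$\QQ$-factorial, Fujino \cite{fujino} showed that \eqref{K} does not imply
ampleness even in the toric case.

The criteria of Nakai--Moishezon and of Seshadri both hold for algebraic
spaces \cite{kollar-proj,kollar-sesh}. Koll\'ar proved Kleiman's criterion
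for $\QQ$-factorial algebraic spaces of dimension three, with no other
condition on the singularities \cite[5.1.3]{kollar-etc}. Villalobos-Paz
\cite[Corollary 3.5]{vp} used the minimal model program to prove it in
all dimensions for $\QQ$-factorial spaces with log terminal
singularities. The general case was recorded as open in
\cite[Section 1]{kollar-sesh}. We show that the answer is negative:

\begin{main}
\label{thmA}
For every $n\geq 4$ there exists a normal, $\QQ$-factorial, non-projective
Moishezon space $X$ of dimension $n$ such that $\Pic(X)$ is generated by a
strictly nef line bundle $H$. In particular, $H$ is strictly nef and
satisfies \eqref{K}, but it is not ample.
\end{main}

By Koll\'ar's theorem, the bound on the dimension is optimal. In the two
cases recalled above, it is also known that $X$ is non-projective if and
only if it contains a curve $C$ with $-[C]\in\NE(X)$
\cite[5.1.4]{kollar-etc}, \cite[Corollary 1.3]{vp}. Theorem \ref{thmA}
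shows that this characterization fails as well from dimension four on.

\medskip

The idea is to place a surface of Mumford's type inside a space of Picard
number one, so that the only line bundles which extend from the surface
are multiples of the strictly nef one. This is done in two steps:
\begin{itemize}
\item[A)] Embedding: we realize any projective manifold $E$ of dimension at
least two as a divisor in a projective variety whose class group is
generated by $E$ and by one other Cartier divisor.
\item[B)] Contraction: we take $E=Z\times F$, where $F$ has ample canonical
bundle, and contract $E$ onto $Z$. A single class survives, and its
restriction to $Z$ can be prescribed by choosing the polarization of $E$.
\end{itemize}
Non-projective Moishezon manifolds of Picard number one have been obtained
before by contracting a fibered divisor, see
\cite[Section 5]{kollar-etc} and \cite{bonavero}. In those examples the
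big generator of the Picard group is not positive on the image of the
divisor. Fibers of general type give much more freedom:

\begin{main}
\label{thmB}
Let $Z$ be a projective manifold of positive dimension, and let $L$ be a
line bundle on $Z$ such that $K_Z-L$ is ample. For every $n\geq\dim Z+2$
there exists a normal, $\QQ$-factorial Moishezon space $X\supset Z$ of
dimension $n$ with $\Pic(X)=\ZZ H$, such that
\begin{itemize}
\item[i)] $H|_Z\cong mL$ for some integer $m>0$;
\item[ii)] $H\cdot C>0$ for every curve $C\subset X$ not contained in $Z$.
\end{itemize}
\end{main}

Log terminal singularities are rational, and several projectivity results
for Moishezon spaces need only rational singularities
\cite{namikawa,kollar-sesh}. One could therefore hope to save the
criterion under this hypothesis, or by asking for $\QQ$-factoriality in
the analytic topology. Even both hypotheses together are not enough:

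\begin{main}
\label{thmC}
For every $n\geq 5$ there exists a non-projective Moishezon space of
dimension $n$, with rational and analytically $\QQ$-factorial
singularities, which carries a strictly nef line bundle satisfying
\eqref{K}. For $n=5$ it can be chosen of Picard number one.
\end{main}

\section{Numerical positivity}
\label{background}

This section fixes the terminology and explains where a counterexample has
to be sought.

\medskip

We work over $\CC$. Varieties, manifolds and curves are irreducible, and we
use additive notation for line bundles. A Moishezon space is a reduced,
irreducible, compact complex space which is bimeromorphic to a projective
variety. By a theorem of Artin \cite[Theorem 7.3]{artin}, these are exactly
the analytic spaces of integral proper algebraic spaces, and we do not
distinguish the two notions. We write $N_1(X)$ for the finite dimensional
space of real $1$-cycles on $X$ modulo numerical equivalence, and
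$\NE(X)\subset N_1(X)$ for the closed convex cone spanned by the curves.

\begin{defn}
A normal Moishezon space $X$ is $\QQ$-factorial if every Weil divisor on
$X$ has a Cartier multiple. It is analytically $\QQ$-factorial if the same
holds for every germ of an analytic Weil divisor at every point of $X$.
\end{defn}

The second property implies the first, since $X$ is compact.

Let $X^\circ\subset X$ be the largest Zariski open subset which is a scheme.
Its complement has codimension at least two \cite[Tag 0ADD]{stacks}. The
following is what Kleiman's argument gives for algebraic spaces; compare
\cite[5.1.3]{kollar-etc} and \cite[Lemma 4.9]{fs}.

\begin{prop}
\label{positive}
Let $X$ be a normal, $\QQ$-factorial Moishezon space, and let $H$ be a
strictly nef line bundle satisfying \eqref{K}. If
$\dim(X\setminus X^\circ)\leq 1$, in particular if $\dim X\leq 3$, then $H$
is ample.
\end{prop}

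\begin{proof}
By the Nakai--Moishezon criterion \cite[Theorem 3.11]{kollar-proj}, it is
enough to show that $H^j\cdot V>0$ for every irreducible subspace $V$ of
dimension $j\geq 1$. This holds for $j=1$, and we argue by induction. If
$j\geq 2$, then $V$ meets an affine open subset $U$ of $X^\circ$. Choose a
regular function on $U$ which vanishes at some point of $V\cap U$, but not
on all of it. A multiple $D$ of the closure of its divisor is an effective
Cartier divisor which meets $V$ and does not contain it. By \eqref{K} and
compactness, $H-\varepsilon D$ is nef for small $\varepsilon>0$.
Intersection numbers of nef classes are nonnegative, as one sees on a
projective resolution of $V$. Hence
$$
H^j\cdot V\geq\varepsilon\,H^{j-1}\cdot D\cdot V>0. \qedhere
$$
\end{proof}

In a counterexample, $X\setminus X^\circ$ must therefore contain a surface.
We will use the following one.

\begin{lemma}
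\label{surface}
There exist a smooth projective surface $Z$ and a strictly nef line bundle
$L$ on $Z$ such that $L^2=0$ and $K_Z-L$ is ample.
\end{lemma}

\begin{proof}
Mumford constructed a ruled surface $Z_0$ over a curve of genus at least
two, with a strictly nef line bundle $L_0$ such that $L_0^2=0$
\cite[Example 1.5.2]{laz}. Choose a very ample line bundle $B$ such that
$K_{Z_0}+B-L_0$ is ample. Let $q:Z\to Z_0$ be the double cover defined by a
smooth member of $|2B|$, and set $L=q^*L_0$. Since $q$ is finite, $L$ is
strictly nef, $L^2=0$, and $K_Z-L=q^*(K_{Z_0}+B-L_0)$ is ample.
\end{proof}

\section{Projective varieties with a prescribed divisor}
\label{embedding}

Here we carry out Step A. Let $E\subset\PP^N$ be a submanifold of dimension
$n-1\geq 2$ and of codimension $c=N-n+1\geq 3$. Choose $d$ such that
$\II_E(d-1)$ is globally generated, and set
\begin{equation}
\label{e}
e=(c-1)d-N-1.
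\end{equation}

\begin{prop}
\label{Y}
There exist a normal projective variety $Y$ of dimension $n$, a morphism
$\nu:Y\to\PP^N$, and a prime divisor in $Y$ which $\nu$ maps isomorphically
onto $E$, with the following properties. Denote this divisor by $E$ as
well, and let $A=\nu^*\OO(1)$. Then:
\begin{itemize}
\item[i)] $Y$ is smooth along $E$, and $\OO_Y(E)|_E\cong K_E-eA|_E$;
\item[ii)] $\Cl(Y)$ is generated by $A$ and $E$, and $K_Y\sim eA$;
\item[iii)] every curve contracted by $\nu$ meets $E$;
\item[iv)] if $n\leq 6$, then $Y$ is smooth.
\end{itemize}
\end{prop}

The variety $Y$ will be a small modification of a general complete
intersection containing $E$.

\subsection{Complete intersections}

Let $f_1,\dots,f_{c-1}\in H^0(\II_E(d))$ be general, and let
$Y_0\subset\PP^N$ be the scheme which they define. Their differentials
along $E$ give a map of vector bundles of ranks $c-1$ and $c$,
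$$
\delta:\OO_E^{\oplus(c-1)}\longrightarrow(\II_E/\II_E^2)(d).
$$
The target is generated by $H^0(\II_E(d))$. By generic transversality,
$\delta$ is transverse to the strata of maps of constant rank. Maps of rank
$c-2$ form a stratum of codimension $2$, and maps of smaller rank a subset
of codimension $6$. Hence the locus $\Sigma\subset E$ where $\delta$ is not
injective has codimension at least two in $E$. If $n\leq 6$, then $\delta$
has rank exactly $c-2$ along $\Sigma$.

The class group in the next lemma is computed by a standard argument; see
\cite{bn} for more general results of this kind.

\begin{lemma}
\label{Y0}
The scheme $Y_0$ is a normal variety of dimension $n$, smooth outside
$\Sigma$, with canonical sheaf $\OO_{Y_0}(e)$. The group
$\Cl(Y_0\setminus E)$ is generated by the hyperplane class.
\end{lemma}

\begin{proof}
Let $\sigma:W\to\PP^N$ be the blow-up along $E$, with exceptional divisor
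$G$. The sections of $\II_E(d-1)$ embed $W$ in a product
$\PP^N\times\PP^{N'}$. Composing with the Segre embedding, we see that
$H^0(\II_E(d))$ defines a very ample linear system in
$|\sigma^*\OO(d)-G|$. By Bertini's theorem, the $f_i$ cut out a connected
submanifold $W'\subset W$ of dimension $n$, not contained in $G$. Since
$n\geq 3$, the Lefschetz theorem \cite[Example 3.1.25]{laz} shows that
$\Pic(W')$ is generated by $\sigma^*\OO(1)$ and $G$. Therefore
$Y_0\setminus E\cong W'\setminus G$ is smooth and irreducible of dimension
$n$, and its class group is generated by $\OO(1)$.

Every component of $Y_0$ has dimension at least $n>\dim E$. So $Y_0$ is an
irreducible complete intersection, and its dualizing sheaf is
$\OO_{Y_0}(e)$. It is smooth at the points of $E\setminus\Sigma$, where the
$df_i$ are independent. It is normal by Serre's criterion.
\end{proof}

\subsection{A small modification}

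Let $\JJ=\OO_{Y_0}(E)$ be the sheaf of rational functions with at most a
simple pole along $E$ and no other poles. We show that $\JJ$ is locally
generated by two elements. The function $t$ below is the unprojection
variable of Kustin and Miller \cite{km}.

Let $U\subset\PP^N$ be an affine open set meeting $E$, on which the ideal
of $E$ has generators $x_1,\dots,x_c$ and the ideal of $Y_0$ has generators
$$
\sum_{j=1}^c a_{ij}x_j,\qquad 1\leq i\leq c-1.
$$
Along $E$, the matrix $(a_{ij})$ represents $\delta$ in suitable frames.
Let $\Delta_j$ be $(-1)^j$ times the minor obtained by deleting its $j$-th
column.

\begin{lemma}
\label{t}
There is a rational function $t$ on $Y_0$ such that $tx_j=\Delta_j$ for all
$j$. It has a simple pole along $E$, and $\JJ$ is generated by $1$ and $t$
on $Y_0\cap U$.
\end{lemma}

\begin{proof}
At the generic point of $Y_0$, the matrix $(a_{ij})$ has rank $c-1$, and
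its kernel contains the nonzero vectors $(x_j)$ and $(\Delta_j)$. This
defines $t$, which is regular on $(Y_0\cap U)\setminus E$. At a point of
$(E\cap U)\setminus\Sigma$ some $\Delta_j$ is a unit. There $1/t$ is
regular, and it generates the ideal $(x_1,\dots,x_c)$ of $E$ in $Y_0$.

Let $\varphi$ be a section of $\JJ$ over $Y_0\cap U$. Then $\varphi/t$
restricts to a regular function on $(E\cap U)\setminus\Sigma$. This
function extends to $E\cap U$, because $E$ is smooth and $\Sigma$ has
codimension at least two in $E$. Lift it to a regular function $u$ on the
affine variety $Y_0\cap U$. Then $\varphi-ut$ has no poles on $Y_0\cap U$,
so it is regular by normality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Y}]
Let $\Gamma=\Proj\bigoplus_{j\geq 0}\JJ^j$ be the blow-up of $Y_0$ along
the fractional ideal $\JJ$. Let $Y$ be the normalization of $\Gamma$, and
let $\nu:Y\to Y_0$ be the natural map. It is projective, and it is an
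isomorphism over $Y_0\setminus\Sigma$, where $\JJ$ is invertible. By Lemma
\ref{t}, the part of $\Gamma$ over $U$ is the closure of the graph of $t$ in
$U\times\PP^1$.

\medskip

i) In the chart of $\PP^1$ with coordinate $s=1/t$, the variety $\Gamma$ is
contained in
$$
V=\{x_j=s\Delta_j,\ 1\leq j\leq c\}\subset U\times\CC.
$$
The subscheme $V\cap\{s=0\}$ is $(E\cap U)\times\{0\}$. Along it the
differentials $dx_j-\Delta_j\,ds$ are independent, so $V$ is smooth of
dimension $n$ there. Since $t$ has a pole along $E$, the $n$-dimensional
variety $\Gamma$ contains $(E\cap U)\times\{0\}$, and hence it coincides
with $V$ near this set. Thus the strict transform of $E$ is the divisor
$\{s=0\}$, it maps isomorphically onto $E$, and $\Gamma$ is smooth along
it. The normalization is an isomorphism near this divisor. The formula for
the normal bundle holds on $E\setminus\Sigma$ by adjunction and Lemma
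\ref{Y0}. It extends to $E$ because $\Sigma$ has codimension at least two.

\medskip

ii) The fibers of $\nu$ have dimension at most one, and
$\dim\Sigma\leq n-3$. So $\nu^{-1}(\Sigma)$ contains no divisor, and
$\Cl(Y)=\Cl(Y_0\setminus\Sigma)$. Both assertions now follow from Lemma
\ref{Y0}.

\medskip

iii) A curve contracted by $\nu$ maps onto a curve
$\{p\}\times\PP^1\subset\Gamma$ with $p\in\Sigma$, and the latter meets
$\{s=0\}$.

\medskip

iv) Let $n\leq 6$ and $p\in\Sigma$. The matrix $(a_{ij})$ has rank $c-2$ at
$p$. After shrinking $U$ and changing the generators of the two ideals, we
may assume that
$$
(a_{ij})=\begin{pmatrix} I_{c-2}&0&0\\ 0&\alpha&\beta\end{pmatrix},
\qquad \alpha(p)=\beta(p)=0.
$$
The transversality of $\delta$ means that $d\alpha$ and $d\beta$ are
independent on $T_pE$. Hence $x_1,\dots,x_c,\alpha,\beta$ have independent
differentials at $p$. Up to the sign of $t$, the part of $\Gamma$ where $t$
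is finite is contained in
$$
\{x_1=\dots=x_{c-2}=0,\ \ \beta=tx_{c-1},\ \ \alpha=-tx_c\}
\subset U\times\CC.
$$
This scheme is smooth of dimension $n$ at all points above $p$. Together
with i), this shows that $\Gamma$ is smooth above $p$. Therefore
$Y=\Gamma$ is smooth.
\end{proof}

\begin{rmk}
The manifold $W'$ in the proof of Lemma \ref{Y0} is another modification of
$Y_0$, but it would not serve our purpose. The curves contracted by
$W'\to Y_0$ have negative degree on $G$, whereas those contracted by $\nu$
have positive degree on $E$.
\end{rmk}

\section{Moishezon spaces of Picard number one}
\label{construction}

\subsection{Blowing down}

For Step B we use the contraction theorem of Fujiki
\cite[Theorem 2]{fujiki}, an analytic counterpart of the results of
\cite[Section 6]{artin}.

\begin{thm}[Fujiki]
\label{fujiki}
Let $E$ be an effective Cartier divisor on a complex space $Y$, and let
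$g:E\to Z$ be a proper surjective morphism. Assume that $\OO_E(-E)$ is
$g$-ample and that $R^1g_*\OO_E(-\mu E)=0$ for all $\mu>0$. Then there
exist a complex space $X$ containing $Z$ as a closed subspace, and a proper
morphism $\pi:Y\to X$ which restricts to $g$ on $E$ and to an isomorphism
$Y\setminus E\to X\setminus Z$.
\end{thm}

In what follows, direct images are taken in the analytic topology.

\begin{prop}
\label{contraction}
Let $Z$ and $F$ be projective manifolds, with $\dim F\geq 1$ and $K_F$
ample. Suppose that $E=Z\times F$ is a Cartier divisor in a normal
projective variety $Y$, and that $\OO_E(-E)\cong P\boxtimes kK_F$ for a
line bundle $P$ on $Z$ and an integer $k\geq 2$. Let $g:E\to Z$ be the
projection. Then:
\begin{itemize}
\item[i)] there is a contraction $\pi:Y\to X$ as in Theorem \ref{fujiki},
where $X$ is a normal Moishezon space and $\pi_*\OO_Y=\OO_X$;
\item[ii)] $R^i\pi_*\OO_Y\cong\OO_Z\otimes H^i(F,\OO_F)$ for all $i\geq 1$;
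\item[iii)] if $M$ is a line bundle on $Y$ such that $M|_E\cong g^*M_Z$ for
a line bundle $M_Z$ on $Z$, then $M\cong\pi^*M_X$ for a line bundle $M_X$
on $X$, and $M_X|_Z\cong M_Z$.
\end{itemize}
\end{prop}

\begin{proof}
By Kodaira's vanishing theorem,
\begin{equation}
\label{vanishing}
R^ig_*\OO_E(-\mu E)=\OO_Z(\mu P)\otimes H^i(F,\mu kK_F)=0
\quad\text{for } i\geq 1,\ \mu\geq 1.
\end{equation}

i) Theorem \ref{fujiki} applies. The fibers of $\pi$ are connected and
$g_*\OO_E=\OO_Z$, so we may replace $X$ by the Stein factorization of
$\pi$. Then $\pi_*\OO_Y=\OO_X$, and $X$ is normal, compact and
bimeromorphic to $Y$.

\medskip

ii) The line bundle $\OO_Y(-E)$ is ample on the fibers of $\pi$. By relative
Serre vanishing, $R^i\pi_*\OO_Y(-\mu E)=0$ for $i\geq 1$ and $\mu\gg 0$.
From \eqref{vanishing} and the sequences
$$
0\to\OO_Y(-(\mu+1)E)\to\OO_Y(-\mu E)\to\OO_E(-\mu E)\to 0
$$
we obtain, by descending induction, the same vanishing for all $\mu\geq 1$.
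The sequence for $\mu=0$ then shows that the restriction
$R^i\pi_*\OO_Y\to R^ig_*\OO_E$ is an isomorphism for $i\geq 1$.

\medskip

iii) Let $z\in Z$. The restriction $(R^i\pi_*\ZZ)_z\to(R^ig_*\ZZ)_z$ is an
isomorphism, both groups being $H^i(F,\ZZ)$. We compare the exact sequence
\begin{equation}
\label{exp}
R^1\pi_*\ZZ\to R^1\pi_*\OO_Y\to R^1\pi_*\OO_Y^*\to R^2\pi_*\ZZ
\to R^2\pi_*\OO_Y
\end{equation}
with the corresponding sequence for $g$. By ii) and the five lemma,
$$
(R^1\pi_*\OO_Y^*)_z\cong(R^1g_*\OO_E^*)_z.
$$
Hence $M$ is trivial on the preimage of a neighborhood of $z$. Since
$\pi_*\OO_Y=\OO_X$, the sheaf $M_X=\pi_*M$ is invertible and
$\pi^*M_X\cong M$. Finally, $g^*(M_X|_Z)\cong g^*M_Z$, and we apply $g_*$.
\end{proof}

\subsection{Prescribing the generator}
\label{generator}

We now combine the two steps. The line bundle $L$ enters only through the
projective embedding of $Z\times F$.

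\begin{proof}[Proof of Theorem \ref{thmB}]
Let $F$ be any projective manifold of dimension $n-1-\dim Z\geq 1$ with
ample canonical bundle, for instance a product of curves of genus two. Let
$E=Z\times F$, with projection $g:E\to Z$. The line bundle $K_E-g^*L$ is
ample. Choose $m\geq 1$ and an embedding $E\subset\PP^N$ of codimension at
least three such that
\begin{equation}
\label{polarization}
\OO_E(1)\cong m(K_E-g^*L).
\end{equation}
We apply Proposition \ref{Y}, with $d$ so large that the integer $e$ in
\eqref{e} is at least $3$. Set
$$
k=me-1\geq 2,\qquad H_Y=mE+kA.
$$
By Proposition \ref{Y} i) and \eqref{polarization},
\begin{equation}
\label{conormal}
\OO_E(-E)\cong eA|_E-K_E\cong(kK_Z-meL)\boxtimes kK_F,
\end{equation}
and
$$
H_Y|_E\cong m(K_E-eA|_E)+(me-1)A|_E\cong mK_E-A|_E\cong g^*(mL).
$$
Proposition \ref{contraction} gives a contraction $\pi:Y\to X$ onto a normal
Moishezon space, and a line bundle $H$ on $X$ such that $\pi^*H\cong H_Y$
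and $H|_Z\cong mL$. This proves i).

\medskip

Let $C\subset X$ be a curve not contained in $Z$, and let $C'\subset Y$ be
its strict transform. Then
$$
H\cdot C=m\,E\cdot C'+k\,A\cdot C'.
$$
Both terms are nonnegative, since $C'\not\subset E$. If $A\cdot C'=0$, then
$C'$ is contracted by $\nu$, and $E\cdot C'>0$ by Proposition \ref{Y} iii).
This proves ii).

\medskip

It remains to determine the divisors on $X$. Since $Z$ has codimension at
least two, the prime divisors of $X$ correspond to the prime divisors of $Y$
other than $E$. Thus $\Cl(X)=\Cl(Y)/\ZZ E$. By Proposition \ref{Y} ii),
this group is generated by $A_X=\pi_*A$. The class of $H$ is $kA_X$. It
follows that $kD$ is Cartier for every Weil divisor $D$, so $X$ is
$\QQ$-factorial.

As $X$ is normal, $\Pic(X)$ is a subgroup of $\Cl(X)$. If $jA_X$ is
Cartier, then its pull-back has the form $jA+iE$ with $i\in\ZZ$, and it is
trivial on the fibers of $g$. By \eqref{polarization} and \eqref{conormal},
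this gives $jm=ik$. Since $k$ and $m$ are coprime, $k$ divides $j$. Hence
$H$ generates $\Pic(X)$, and it has infinite order by ii).
\end{proof}

\subsection{Failure of the criterion}

Applying Theorem \ref{thmB} to the surface of Section \ref{background}
gives the counterexample.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $(Z,L)$ be as in Lemma \ref{surface}, let $n\geq 4$, and let $(X,H)$ be
given by Theorem \ref{thmB}. The line bundle $H$ has positive degree on the
curves contained in $Z$ by i), and on all other curves by ii). Since
$\Pic(X)=\ZZ H$, the degree with respect to $H$ identifies $N_1(X)$ with the
real line and $\NE(X)$ with $[0,\infty)$. So $H$ satisfies \eqref{K}. On
the other hand,
$$
H^2\cdot Z=m^2L^2=0.
$$
Hence no multiple of $H$ is ample, and $X$ is not projective.
\end{proof}

\begin{rmk}
In these examples $X\setminus X^\circ=Z$. Indeed, $X\setminus Z$ is
quasi-projective, and if $X^\circ$ met $Z$, then the proof of Proposition
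\ref{positive} would give $H^2\cdot Z>0$. Both dimension bounds in that
proposition are therefore optimal.
\end{rmk}

\section{Examples with rational singularities}
\label{rational}

When $n\leq 6$, the map $\pi:Y\to X$ is a resolution of singularities, and
the local properties of $X$ along $Z$ can be read from the cohomology of
$F$. We choose $F$ so that this cohomology is as small as possible.

\medskip

A fake projective plane is a smooth projective surface $F$ with ample
canonical bundle and with the Betti numbers of $\PP^2$. The first one was
constructed by Mumford \cite{mumford}. For such a surface,
\begin{equation}
\label{fake}
H^1(F,\OO_F)=H^2(F,\OO_F)=0,\qquad \operatorname{rank}H^2(F,\ZZ)=1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmC}]
We begin with $n=5$. Carry out the construction of Section \ref{generator}
with $(Z,L)$ as in Lemma \ref{surface} and with $F$ a fake projective
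plane. The resulting space $X$ has all the properties in Theorem
\ref{thmA}. By Proposition \ref{Y} iv), $Y$ is smooth. By Proposition
\ref{contraction} ii) and \eqref{fake}, $R^i\pi_*\OO_Y=0$ for all
$i\geq 1$. So $X$ has rational singularities, and it is smooth outside $Z$.

Let $z\in Z$, and let $D$ be a Weil divisor on an analytic neighborhood of
$z$. Its strict transform $D'$ is Cartier, since $Y$ is smooth. By
\eqref{exp},
$$
(R^1\pi_*\OO_Y^*)_z\cong H^2(F,\ZZ).
$$
This group has rank one, and the class of $\OO_Y(E)$ in it has infinite
order by \eqref{conormal}. Hence there are integers $a>0$ and $b$, and a
smaller neighborhood $U$ of $z$, such that $aD'+bE$ is the divisor of a
meromorphic function on $\pi^{-1}(U)$. This function descends to $U$, where
its divisor is $aD$. Thus $X$ is analytically $\QQ$-factorial.

\medskip

For $n>5$ we take $X\times\PP^{n-5}$, which is not projective. The
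resolution $\pi\times\mathrm{id}$ has the same fibers as $\pi$, and its
higher direct images of the structure sheaf vanish by flat base change. The
argument above therefore shows that the singularities are rational and
analytically $\QQ$-factorial. The Picard group is generated by $H$ and by
the hyperplane class $h$ of $\PP^{n-5}$. For every curve $C$, the numbers
$H\cdot C$ and $h\cdot C$ are nonnegative and not both zero. In these
coordinates on $N_1$, the closed cone of curves is the first quadrant. So
$H+h$ is strictly nef and satisfies \eqref{K}.
\end{proof}

\begin{rmk}
By Proposition \ref{Y} ii), the spaces of Theorem \ref{thmB} satisfy
$kK_X\sim eH$. In Theorem \ref{thmA}, the criterion thus fails for the
canonical divisor itself. We also find
$$
\pi^*K_X\sim_{\QQ}\frac ek\,(mE+kA)\sim_{\QQ}K_Y+\Big(1+\frac1k\Big)E.
$$
So $X$ is not log terminal, in agreement with \cite{vp}. It is not log
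canonical either, but the discrepancy of $E$ can be made arbitrarily close
to $-1$ by increasing $d$. Our construction does not decide the log
canonical case.
\end{rmk}

\end{document}
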